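\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Symp}{\mathsf{Sp}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\gG}{\mathsf{G}}
\newcommand{\SG}{\mathsf{SG}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fr}{\mathrm{fr}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Int}{int}
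\DeclareMathOperator*{\holim}{holim}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1.}}

\begin{document}

\title{Riemannian foliations of spheres with exotic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53C12, 57R22, 57R60}

\begin{abstract}
We show that every homotopy $15$-sphere has a Riemannian foliation with any prescribed homotopy $7$-sphere as leaf and any prescribed homotopy $8$-sphere as leaf space. This answers a question of Lytchak and Wilking and determines, up to diffeomorphism, the manifolds in the exceptional case of their theorem. We also classify these foliations up to homeomorphism.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is the following result.

\begin{thm}\label{thm: main}
Let $\Sigma$, $M$ and $B$ be smooth manifolds homeomorphic to $\Sph^7$, $\Sph^{15}$ and $\Sph^8$, respectively. Then, for suitable metrics, there is a Riemannian submersion $M\to B$ with fibers diffeomorphic to $\Sigma$. There are infinitely many such submersions whose foliations are pairwise non-homeomorphic.
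\end{thm}

Lytchak and Wilking (\cite{LW}), building on work of Ghys, Haefliger and Browder, proved that a Riemannian foliation of a topological $n$-sphere with leaves of dimension $0<k<n$ has $k\in\{1,3,7\}$. For $k=3$ the generic leaf is diffeomorphic to $\Sph^3$ or $\RP^3$. For $k=7$ one has $n=15$, and the leaves are the fibers of a Riemannian submersion whose fiber and base are homeomorphic to spheres. The corresponding problem for homotopy projective spaces has since been solved by Radeschi, Scoffone and Wiemeler (\cite{RSW}).

The smooth structures in the case $k=7$ are not determined in \cite{LW}. Shimada (\cite{Shimada}) found exotic spheres among the linear $\Sph^7$-bundles over $\Sph^8$. They were classified by Eells and Kuiper (\cite{EK}) and by Wall (\cite{Wall62}), and all of them bound parallelizable manifolds. Lytchak and Wilking noted that the base can be exotic as well, and they asked whether the fiber can be. By Theorem~\ref{thm: main} all three smooth structures can be prescribed independently. Together with \cite{LW} and the $\SO(3)$-actions of Oliver (\cite{Oliver}) we obtain the complete list of leaves.

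\begin{cor}
A manifold of dimension $k\ge2$ is the generic leaf of a Riemannian foliation of a standard sphere of dimension $n>k$, with respect to some metric, if and only if it is diffeomorphic to $\Sph^3$, to $\RP^3$ or to a homotopy $7$-sphere.
\end{cor}

The construction also gives all foliations with $k=7$ up to homeomorphisms that send leaves to leaves. A stable framing of $M$ induces one of each leaf, and this framed leaf turns out to be a complete invariant.

\begin{thm}\label{thm: top}
Every topological fiber bundle $\Sph^{15}\to\Sph^8$ with fiber $\Sph^7$ is homeomorphic to a Riemannian foliation of a homotopy sphere. The framed leaf gives a bijection between the homeomorphism classes of $7$-dimensional Riemannian foliations of homotopy $15$-spheres and the pairs $\pm\theta$, where $\theta$ is a stably framed homotopy $7$-sphere with odd bordism class in $\pi_7^s\cong\Z_{240}$.
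\end{thm}

If a sphere bundle has a section with trivial normal bundle, one can make its fibers exotic by a connected sum along the section. The Hopf fibration has no section. We use instead a family of simply connected $2$-complexes in the fibers, whose topology is allowed to jump. The main point is that the diffeomorphism of $D^6$ which defines the Milnor sphere can be pushed into thin neighbourhoods of these complexes, continuously in the base point.

This rests on a theorem of Deligne (\cite{Deligne}). As discovered by Krannich and Randal-Williams (\cite{KRW}), it forces Milnor spheres to lie in every finite index subgroup of certain mapping class groups. This was extended in \cite{KKM}, and to framed mapping class groups by Gripaios and Randal-Williams (\cite{GrRW}). On the other hand, Mezher (\cite{Mezher}) showed that the analogous groups in the finite stages of embedding calculus are residually finite. The idea of playing these two facts against each other is due to Krannich, Kupers and Mezher (\cite{KKM}), who deduced that the finite stages do not detect Milnor spheres. That a simply connected $2$-complex should be enough is suggested by the $2$-type invariance of Disc-structure spaces (\cite{KK}).

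Section~\ref{sec: top} collects the facts we need about framed spheres and framed diffeomorphisms. We find the $2$-complexes in Section~\ref{sec: complexes} and compress the Milnor diffeomorphism in Section~\ref{sec: compress}. In Section~\ref{sec: fibers} we cut and reglue a linear bundle by means of these diffeomorphisms, and we show that this changes the fiber but not the total space. In Section~\ref{sec: total} we apply the same construction to a multiple of the Milnor sphere which is standard. Combined with a Toda bracket, this produces the missing total spaces. Section~\ref{sec: final} concludes the proofs.

\section{Topology}\label{sec: top}

\subsection{Recollection}
A \emph{framing} of a manifold will mean a trivialization of its stable tangent bundle. Standard spheres carry the framing which extends over the disc. We use the following results of Kervaire and Milnor (\cite{KM}) on the groups $\Theta_n$ of oriented homotopy spheres. One has $\Theta_7\cong\Z_{28}$ and $\Theta_8\cong\Z_2$. The subgroup $bP_{16}\cong\Z_{8128}$ has index two in $\Theta_{15}$ and is generated by the boundary $\beta$ of the $E_8$-plumbing. Two homotopy $15$-spheres joined by a framed cobordism of signature zero are equal in $\Theta_{15}$.

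The group $\Theta_7^{\fr}$ of framed homotopy $7$-spheres fits into exact sequences
\begin{gather*}
0\to\pi_7\Or=\Z\iota\to\Theta_7^{\fr}\to\Theta_7\to0,\\
0\to\Z\mu\to\Theta_7^{\fr}\to\pi_7^s\to0.
\end{gather*}
Here $\mu$ is the boundary of a framed manifold of signature $8$. It maps to a generator of $\Theta_7$, while $\iota$ maps to a generator of $\pi_7^s\cong\Z_{240}$. Thus both $28\mu$ and $240\iota$ generate $\Z\mu\cap\Z\iota$, and we choose the sign of $\iota$ so that
\begin{equation}\label{eq: relation}
28\mu=240\iota .
\end{equation}
By smoothing theory (\cite{KS}, Essays IV and V), $\Theta_n\cong\pi_n(\Top/\Or)$ for $n\ge5$. Likewise $\Theta_7^{\fr}\cong\pi_7\Top$, by comparing the framing of a homotopy sphere with the topological framing which extends over its cone.

\subsection{The framed fiber}
We call a smooth bundle $\pi\colon E\to B$ \emph{Hopf-like} if fiber, total space and base are compatibly oriented homotopy spheres of dimensions $7$, $15$ and $8$. Given the fiber and the base, the condition on $E$ says that the Euler number is $\pm1$. A framing of $E$ restricts to a framing of a fiber. As the fiber is null homotopic in $E$, the resulting element
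\[
\phi(E)\in\Theta_7^{\fr}
\]
depends only on the orientations. For a topological $\Sph^7$-bundle $E$ over $\Sph^8$, the fiberwise open cone $\xi$ is an $\R^8$-bundle. We denote its stable class by $[\xi]\in\pi_7\Top$. The next lemma is close to the results of Kramer (\cite{Kramer}) on such $\R^8$-bundles.

\begin{lem}\label{lem: top}
For a Hopf-like bundle, $\phi(E)=\pm[\xi]$. Oriented topological $\Sph^7$-bundles over $\Sph^8$ with Euler number $1$ are determined by $[\xi]$, and their classes form a coset of a subgroup of index two in $\pi_7\Top$.
\end{lem}

\begin{proof}
The vertical tangent microbundle of $E$ is stably isomorphic to $\pi^*\xi$. On a fiber $E_b$, a trivialization of $\xi_b$ gives the cone framing. The framing $\phi(E)$ extends over a null homotopy $(D^8,\Sph^7)\to(E,E_b)$ of the fiber, and this null homotopy projects to a map $D^8/\Sph^7\to B$ of degree $\pm1$. Hence the two framings differ by $\pm[\xi]$.

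The clutching classes with Euler number $1$ form a coset of the image of $\pi_7\Top(7)$ in $\pi_7\mathrm{Homeo}(\Sph^7)$. On $\pi_7\Top(7)$ the homomorphism $[\xi]$ is given by stabilization. Now $\pi_7\Or(7)\to\pi_7\Or$ is injective with cokernel $\Z_2$, the groups $\pi_6\Or(7)$ and $\pi_6\Or$ vanish, and $\pi_7(\Top(7)/\Or(7))\to\pi_7(\Top/\Or)$ is bijective (\cite{KS}, Essay V, \S5). By the exact homotopy sequences, $\pi_7\Top(7)\to\pi_7\Top$ is injective with cokernel $\Z_2$.
\end{proof}

The oriented vector bundles of rank $8$ and Euler number $1$ over $\Sph^8$ form a sequence $\xi_k$, $k\in\Z$, with $[\xi_k]=(2k-1)\iota$. Their sphere bundles $E_k$ satisfy
\begin{equation}\label{eq: linear}
\phi(E_k)=\pm(2k-1)\iota,\qquad E_k=-\tfrac{k(k-1)}2\,\beta\in\Theta_{15}.
\end{equation}
The second formula follows from \cite{Wall62}, see also \cite{EK}. Indeed, by Wall's classification, a homotopy sphere which bounds a $7$-connected $16$-manifold depends additively on the pair $(\sigma,(\chi^2-\sigma)/8)$. Here $\sigma$ is the signature and $\chi\in H^8$ is the obstruction to a framing. This pair is $(1,k(k-1)/2)$ for the disc bundle of $\xi_k$ and $(8,-1)$ for the $E_8$-plumbing, and $E_1=\Sph^{15}$.

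\subsection{Regluing}
The derivative of a codimension zero embedding $e\colon V\to V'$ of framed manifolds is a map $De\colon V\to\GL_r$, where $r$ is large. A \emph{framed embedding} is such an $e$ together with a homotopy $h_t$ from the constant map $1$ to $De$. Framed embeddings are composed by the rule
\[
(e',h'_t)(e,h_t)=\bigl(e'\circ e,\,(h'_t\circ e)\cdot h_t\bigr).
\]
A framed diffeomorphism is \emph{supported} in a subset if outside of it the map is the identity and the homotopy is constant.

Let $Q$ be a closed framed manifold which contains $U=N\times[-1,1]$ with a product framing, where $N$ is compact. Let $F$ be a framed diffeomorphism of $N$ with compact support in the interior. Cutting $Q$ along $N\times\{0\}$ and regluing by $F$ gives a closed framed manifold $Q_F$. The \emph{variation} of $F$ is the homomorphism
\[
H_*(N,\partial N)\to H_*(N),\qquad [z]\mapsto[F_*z-z].
\]
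For closed framed $15$-manifolds we write $Q\sim Q'$ if there is a framed cobordism of signature zero between them. By Novikov additivity this is an equivalence relation.

\begin{lem}\label{lem: reglue}
Suppose that $\dim Q=15$ and that the variation of $F$ vanishes. If $Q$ is a homology sphere, then so is $Q_F$. In any case $Q_F\sim Q\sqcup T$, where the framed manifold $T$ depends only on $N$ and $F$.
\end{lem}

\begin{proof}
Put $A=Q\setminus\Int U$, so that $Q_F=A\cup U_F$ with $\partial U_F=\partial U$. Both $H_{q+1}(U,\partial U)$ and $H_{q+1}(U_F,\partial U)$ are isomorphic to $H_q(N,\partial N)$. The two boundary maps to $H_q(\partial U)$ differ by the variation, followed by the inclusion of $N\times\{1\}$. Hence they agree. So the pairs $(Q,A)$ and $(Q_F,A)$ have the same boundary maps, which proves the first claim.

Let $T=-U\cup U_F$ be obtained by regluing the double $\partial(U\times[0,1])$ inside $U\times\{1\}$. The double retracts onto $U$. By the same comparison, the boundary maps of $(T,U)$ vanish, so $H_*(U)\to H_*(T)$ is injective. Glue $Q\times[0,1]$ to $T\times[0,1]$ along the copies of $U$ in $Q\times\{1\}$ and $T\times\{1\}$. The result is a framed cobordism from $Q\sqcup T$ to $Q_F$, homotopy equivalent to $Q\cup_UT$. By the Mayer--Vietoris sequence all of its homology comes from the boundary. Therefore its intersection form is zero.
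\end{proof}

\subsection{The Milnor diffeomorphism}
Let $W$ be the connected sum of three copies of $\Sph^3\times\Sph^3$, framed as the boundary of a handlebody in $\R^7$. We identify the unit disc $D^6\subset\R^6$ with a disc in $W$, and we may assume that the framing is standard there. Let $\cG$ be the topological group of framed diffeomorphisms of $W$, and let $\cG(X)$ be the subgroup of those supported in $X$. By Cerf's theorem (\cite{Cerf}) and the five lemma, regluing $\Sph^7$ along a disc gives an isomorphism $\pi_0\cG(D^6)\cong\Theta_7^{\fr}$.

The following lemma is contained in the appendix of \cite{GrRW}. We include a proof, since it is essential for us that it holds for $\mu$ and not just for a multiple.

\begin{lem}\label{lem: residual}
The homomorphism $\Theta_7^{\fr}\to\pi_0\cG$ is injective, and the image of $\mu$ lies in every subgroup of finite index.
\end{lem}

\begin{proof}
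The mapping torus of $g\in\cG$ is the framed manifold $(\Sph^1\times W)_g$. Its bordism class defines a homomorphism $t\colon\pi_0\cG\to\pi_7^s$. If $t(g)=0$, let $s(g)$ be the signature of a framed null bordism. This is well defined because closed framed manifolds have signature zero. The mapping torus of $\theta\in\Theta_7^{\fr}$ is $(\Sph^1\times W)\#\theta$. So $t(\theta)$ is the bordism class of $\theta$, and $s(n\mu)=8n$. This proves injectivity.

Let $W^\circ\supset D^6$ be the complement of a small open disc in $W$, and put $\Pi=\pi_0\cG(W^\circ)$. It suffices to prove the second claim for $\Pi$. The subgroup $\Theta_7^{\fr}\subset\Pi$ is central, since its elements can be supported in a collar. By Kreck's theorem (\cite{Kreck}, see also \cite{Krannich}), $\pi_0\Diff_\partial(W^\circ)$ maps onto $\Symp_6(\Z)$. On the kernel, $f\mapsto[Df]\in H^3(W,\pi_3\Or)$ is a homomorphism with kernel $\Theta_7$ and image $2H^3(W,\pi_3\Or)$. As $\pi_6\Or=0$, a diffeomorphism $f$ can be framed if and only if $[Df]=0$. As $\pi_4\Or=0$, any two ways of framing it differ by an element of $\pi_7\Or$. Thus the kernel of $\Pi\to\Symp_6(\Z)$ is $\Theta_7^{\fr}$. Its image $\Gamma$ is the zero set of a crossed homomorphism to $H^3(W,\Z_2)$, and so has finite index. The finite index subgroup $\Pi'\subset\Pi$ on which $t$ vanishes is therefore a central extension
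\[
0\to\Z\mu\to\Pi'\to\Gamma\to1 .
\]

Let $e\in H^2(\Gamma,\Z)$ be its class, and let $c$ be the class induced by the universal cover of $\Symp_6(\R)$. Represent $x\in H_2(\Gamma)$ by a closed surface, and lift the standard generators of its fundamental group to $\Pi'$. This defines a framed $W$-bundle over the surface with a disc removed. Its boundary monodromy is $\pm\langle e,x\rangle\mu$, so its signature is $\pm8\langle e,x\rangle$. By the Alexander trick it extends to a topological bundle over the closed surface, and by Meyer's formula (\cite{Meyer}) the signature is $\pm4\langle c,x\rangle$. The signs do not depend on $x$. Hence $2e\mp c$ lies in $\mathrm{Ext}(H_1(\Gamma),\Z)$. Since $\Gamma$ is finitely generated, $2e=\pm c$ on a subgroup of finite index.

It follows that a finite index subgroup of $\Pi'$ containing $\mu$ embeds with finite index in the preimage of $\Symp_6(\Z)$ in the universal cover of $\Symp_6(\R)$. Under this embedding $\mu$ becomes twice a generator of $\pi_1\Symp_6(\R)$. By Deligne's theorem (\cite{Deligne}), that element lies in every finite index subgroup of the preimage.
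\end{proof}

\section{The fibers contain simply connected $2$-complexes}\label{sec: complexes}

Let $C$ be the $2$-skeleton of a simplex with $144$ vertices, embedded linearly in $\Int D^6\subset\R^6\subset\R^7$. We colour the vertices with nine colours $0,\ldots,8$, using each colour $16$ times. Let $\cP$ be the finite poset of non-empty simply connected subcomplexes of $C$. We write $|\cP|$ for its order complex, and $|\cP_{\le L}|$ for the cone spanned by the elements contained in $L$. Since $C\in\cP$, the complex $|\cP|$ is contractible.

Let $E\to B$ be a Hopf-like bundle which is the unit sphere bundle of a vector bundle $\xi$. We fix framings of $E$ and $B$, and hence of the vertical tangent bundle $T^vE$.

\begin{prop}\label{prop: complexes}
There are a triangulation of $B$ and complexes $L_\tau\in\cP$, one for each closed simplex $\tau$, with the following properties.
\begin{enumerate}
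\item If $\tau'\subset\tau$, then $L_{\tau'}\subset L_\tau$. For some vertex $b_0$, the complex $L_{b_0}$ is a point.
\item Some open neighbourhood $\cV$ of $\bigcup_\tau\tau\times L_\tau$ in $B\times\R^7$ admits a smooth embedding $j\colon\cV\to E$ over $B$ which preserves the framings up to homotopy.
\end{enumerate}
\end{prop}

We first immerse far more cells than are needed and then discard those which meet the double points. Redundant choices in general position play a similar role in \cite{GaRW}.

\step{1} \emph{An immersion.}
Cover $B$ by the interiors of two closed discs $D_+$ and $D_-$. Choose a section $s_0$ of $\xi$ with $|s_0|\le1$ everywhere and $|s_0|=1$ on $D_+$, and an orthonormal frame $s_1,\ldots,s_8$ over $D_-$. The open sets
\[
O_0=\Int D_+,\qquad O_i=\{b\in\Int D_-:|\langle s_0(b),s_i(b)\rangle|<\tfrac12\}\quad(1\le i\le8)
\]
cover $B$. Any three or fewer of the vectors $s_i(b)$ with $b\in\overline{O}_i$ are linearly independent. Let $C(b)\subset C$ be the subcomplex spanned by the vertices $v$ whose colour $i(v)$ satisfies $b\in\overline O_{i(v)}$. The set $\cC=\bigcup_b\{b\}\times C(b)$ is compact. Normalizing
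\[
\Bigl(b,\sum t_vv\Bigr)\mapsto\sum t_v\,s_{i(v)}(b)
\]
gives a map $\cC\to E$ over $B$. It misses a point for dimension reasons. We extend it to a map over $B$ on a neighbourhood $\cV$ of $\cC$ in $B\times\R^7$ which still misses this point. The complement of a point in $E$ is contractible, so the framing of $T^vE$ comes there from an unstable trivialization. This trivialization covers our map by a fiberwise isomorphism $\cV\times\R^7\to T^vE$.

We now use the relative parametric $h$-principle for immersions near a polyhedron of positive codimension (\cite{EM}, Theorem 7.2.1). Consider a compact family of fiberwise isomorphisms $T\R^7\to T\Sph^7$ which are defined near a simplex $\sigma\subset C$ and are derivatives of maps near $\partial\sigma$. The $h$-principle deforms it near $\sigma$, relative to a neighbourhood of $\partial\sigma$, into a family of derivatives of immersions. We apply this to the simplices of $C$ in order of increasing dimension, shrinking $\cV$ each time. The parameter space for $\sigma$ is a small compact manifold neighbourhood of $\{b:\sigma\subset C(b)\}$, over which $E$ is trivial. After smoothing in $b$, we get a local diffeomorphism $j\colon\cV\to E$ over $B$ which preserves the framings up to homotopy.

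\step{2} \emph{Few double points.}
Let $\Delta\subset\cC$ be the set of points which have the same image under $j$ as some other point of $\cC$. It is compact, since $j$ is locally injective. We claim that after a small perturbation of $j$ over $B$ each fiber $\Delta_b$ has at most five points.

Fix $m$ open simplices of $C$ and a partition of $\{1,\ldots,m\}$ into $l$ classes, each with at least two elements. The tuples $(b,x_1,\ldots,x_m)$ with distinct $x_i$ in the given simplices and $(b,x_i)\in\cV$ form a manifold of dimension at most $8+2m$. The condition that $j(b,x_i)$ be constant on each class has codimension $7(m-l)\ge7m/2$. This exceeds $8+2m$ if $m\ge6$. The claim follows from the multijet transversality theorem, applied to these countably many conditions.

\step{3} \emph{Discarding simplices.}
Let $L(b)$ be the union of those closed simplices of $C$ which miss $\Delta_b$ and all of whose vertices $v$ satisfy $b\in O_{i(v)}$. Both conditions are open, so $L(b)\subset L(b')$ for all $b'$ near $b$.

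We show that $L(b)\in\cP$. Choose $i$ with $b\in O_i$. The smallest simplices containing the points of $\Delta_b$ have at most $15$ vertices altogether. Let $v$ be a vertex of colour $i$ which is not among them. Then $v\in L(b)$, and the join of $v$ with any vertex or edge of $L(b)$ also lies in $L(b)$. So $L(b)$ is connected and its $1$-skeleton is null homotopic in it.

\step{4} \emph{The triangulation.}
There is a continuous map $u\colon B\to|\cP|$ with $u(b)\in|\cP_{\le L(b)}|$ for all $b$. To construct it, list the elements $L_1,L_2,\ldots$ of $\cP$ in an order extending inclusion. The sets $B_i=\{b:L(b)\subset L_i\}$ are closed. Suppose that $u$ is defined on $B_1\cup\dots\cup B_{i-1}$. It maps the intersection of this set with $B_i$ to $|\cP_{\le L_i}|$, which is an absolute retract. So it extends over $B_i$ with values in this cone, and all new points have $L(b)=L_i$.

Triangulate $B$ so finely that $u$ maps the closed star of each vertex $w$ into the open star of some vertex $L_w$ of $|\cP|$. If $b\in\tau$, then all $L_w$ with $w\in\tau$ are vertices of the smallest simplex containing $u(b)$. Hence they form a chain and are contained in $L(b)$. Let $L_\tau$ be the largest of them. Afterwards, for one vertex $b_0$, replace $L_{b_0}$ by one of its vertices. Then (1) holds. The compact set $\bigcup_\tau\tau\times L_\tau$ lies in $\cC\setminus\Delta$, so the local diffeomorphism $j$ embeds a neighbourhood of it. This proves Proposition~\ref{prop: complexes}. \qed

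\section{The Milnor diffeomorphism can be compressed}\label{sec: compress}

For $L\in\cP$ let $N_L\subset\Int D^6$ be a compact smooth regular neighbourhood of $L$. We assume that $N_L\subset N_{L'}$ whenever $L\subset L'$. Such neighbourhoods can be chosen arbitrarily thin, starting with the largest complexes.

\begin{prop}\label{prop: compress}
For every $n\in\Z$ there is a continuous map $\Phi\colon|\cP|\to\cG(D^6)$ with values in the component $n\mu$ such that
\[
\Phi(|\cP_{\le L}|)\subset\cG(N_L)\qquad\text{for all }L\in\cP.
\]
\end{prop}

For a codimension zero submanifold $V\subset W$ let $Y(V)$ be the space of framed embeddings $V\to W$. The group $\cG$ acts on the functor $Y$ by composition. Put $K_L=W\setminus\Int N_L$ and
\[
\mathcal Y=\holim_{L\in\cP}Y(K_L).
\]
A point of $\mathcal Y$ is a collection of maps $|\cP_{\le L}|\to Y(K_L)$ which are compatible under restriction. The inclusions define a point $y_0\in\mathcal Y$.

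\step{1} \emph{It suffices to show that $\mu$ acts trivially on $\pi_0\mathcal Y$.}

By isotopy extension and homotopy extension, restriction $\cG\to Y(K_L)$ is a Serre fibration. Its fiber over the inclusion is $\cG(N_L)$. Passing to homotopy limits we get a Serre fibration
\[
\Map(|\cP|,\cG)\to\mathcal Y,
\]
whose fiber over $y_0$ consists of the maps which send each $|\cP_{\le L}|$ to $\cG(N_L)$. Let $g$ represent $n\mu$. The constant map $g$ lies over $gy_0$. If $gy_0$ can be joined to $y_0$, then lifting the path gives a map $\Phi$ in that fiber. Its values lie in $\cG(D^6)$ and represent $n\mu$ in $\pi_0\cG$. By the injectivity in Lemma~\ref{lem: residual} they also do so in $\pi_0\cG(D^6)$.

\step{2} \emph{Approximation by embedding calculus.}

Let $\cO_k$ be the poset of open subsets of $W$ which are diffeomorphic to a disjoint union of at most $k$ copies of $\R^6$. We consider contravariant functors $Z$ from $\cO_k$ to spaces which send isotopy equivalences to weak equivalences. For such a functor and an open set $V\subset W$ put
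\[
T_kZ(V)=\holim_{U\in\cO_k,\ U\subset V}Z(U),\qquad \Lambda Z=\holim_{L\in\cP}T_kZ(\Int K_L).
\]
We claim that for large $k$ the equivariant map $\mathcal Y\to\Lambda Y$ is bijective on $\pi_0$.

Since $L$ is simply connected and has codimension at least $4$, general position shows that $\partial N_L$ is simply connected and that $K_L$ is $2$-connected. So the pair $(K_L,\partial K_L)$ is $2$-connected. By \cite{Wall71} the $6$-manifold $K_L$ is built from its boundary by handles of index at least $3$. Dually, it has a handle decomposition with all indices at most $3$. The convergence theorem of Goodwillie, Klein and Weiss (\cite{GW}, Corollary 2.5, and \cite{GK}) says that $\Emb(V,W)\to T_k\Emb(V,W)$ is $(k(6-q-2)+1-q)$-connected if $V$ is the interior of a compact handlebody with indices at most $q\le3$. For $V=\Int K_L$ this map is thus $(k-2)$-connected.

Now $Y(V)$ is the homotopy fiber of $\Emb(V,W)\to\Map(V,\GL_r)$, and the last functor agrees with all of its approximations $T_k$, $k\ge1$. Hence $Y(K_L)\simeq Y(\Int K_L)\to T_kY(\Int K_L)$ is $(k-2)$-connected as well. The homotopy limit over $\cP$ lowers the connectivity by at most $\dim|\cP|$. This proves the claim, and we fix such a $k$.

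\step{3} \emph{Consider a class of spaces which contains the point and is closed under weak equivalences and homotopy pullbacks. If it contains all values of $Z$, then it contains $\Lambda Z$. The same holds for classes of maps and natural transformations $Z\to Z'$.}

Such a class is closed under homotopy limits over finite posets. So it is enough to treat $T_kZ(V)$, where $V$ is the interior of a compact handlebody in $W$. By \cite{Weiss}, Theorems 3.9 and 4.1, the functor $T_kZ$ is isotopy invariant and polynomial of degree at most $k$. The latter means that for pairwise disjoint closed subsets $A_0,\ldots,A_k$ of $V$,
\[
T_kZ(V)\simeq\holim_{\emptyset\ne S\subset\{0,\ldots,k\}}T_kZ\Bigl(V\setminus\bigcup_{i\in S}A_i\Bigr).
\]
We use the handle induction of \cite{Weiss}. Let $q$ be the largest index of a handle. If $q>0$, take for the $A_i$ thickened parallel cocores of one $q$-handle. The manifolds on the right then have fewer $q$-handles and none of larger index. If $q=0$ and $V$ has more than $k$ components, take for the $A_i$ distinct components. The induction ends with $V\in\cO_k$, where $T_kZ(V)\simeq Z(V)$. All these equivalences are natural in $Z$.

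\medskip
The remaining two steps adapt Sullivan's Hasse principle (\cite{Sullivan}) in the manner of \cite{Mezher}. If $U\in\cO_k$ has $i$ components, then $Y(U)$ fibers up to homotopy over the configuration space of $i$ ordered points in $W$, with fiber $\Omega(\GL_r/\GL_6)^i$. Thus $Y(U)$ is simply connected and has finitely generated homotopy groups. Let $\hat Y(U)$ be its profinite completion, which we construct functorially as the product of the Bousfield--Kan $p$-completions (\cite{BK}).

\step{4} \emph{The map $\pi_0\Lambda Y\to\pi_0\Lambda\hat Y$ is injective.}

Call a map $X\to X'$ \emph{good} if it is injective on $\pi_0$, and if each component of $X$ is nilpotent of finite type and maps by a profinite completion to a component of $X'$. The maps $Y(U)\to\hat Y(U)$ are good. By Step 3 it suffices to show that good maps are closed under homotopy pullbacks.

Let $X\to X'$ be the homotopy pullback of good maps $X_i\to X_i'$ over a diagram $X_1\to X_0\leftarrow X_2$. For based maps of nilpotent spaces of finite type, the base point component of the homotopy pullback is nilpotent of finite type, and its formation commutes with completion (\cite{MP}, Sections 4.4 and 11.2; see also \cite{Mezher}). So only injectivity on $\pi_0$ has to be checked.

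Suppose that $x,y\in X$ map to the same component of $X'$. Then they lie over the same components of $X_1$ and of $X_2$. Take $x$ as base point, and let $H_1,H_2\subset G=\pi_1X_0$ be the images of $\pi_1X_1$ and $\pi_1X_2$. The components of $X$ over the given ones correspond to the double cosets $H_1\backslash G/H_2$. Those of $X'$ correspond to $\overline H_1\backslash\hat G/\overline H_2$, where the bar denotes closure. So $y$ is represented by an element of $G\cap\overline H_1\overline H_2$. A product of two subgroups of a polycyclic group is closed in the profinite topology (\cite{LeWi}). Hence this element lies in $H_1H_2$, and $y$ lies in the component of $x$.

\step{5} \emph{The element $\mu$ acts trivially on $\pi_0\Lambda\hat Y$.}

Let $Y_s(U)$ be the product, over the primes $p\le s$, of the $s$-th stages of the Bousfield--Kan towers of $Y(U)$. Then $\hat Y=\holim_sY_s$. Each $Y_s(U)$ has finitely many components and finite homotopy groups. By Step 3 the same is true for $\Lambda Y_s$. Since $\lim^1$ vanishes on towers of finite groups, we obtain an equivariant bijection
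\[
\pi_0\Lambda\hat Y\cong\lim_s\pi_0\Lambda Y_s .
\]
An element of the identity component of $\cG$ acts on $Y$ by a transformation which is naturally homotopic to the identity. All our constructions preserve weak equivalences, so such an element acts trivially on $\pi_0\Lambda Y_s$. Thus $\pi_0\cG$ acts on this finite set, and by Lemma~\ref{lem: residual} the element $\mu$ acts trivially.

\medskip
By Steps 2, 4 and 5, $\mu$ acts trivially on $\pi_0\mathcal Y$. In view of Step 1 this proves Proposition~\ref{prop: compress}. \qed

\section{All homotopy $7$-spheres are fibers}\label{sec: fibers}

\begin{prop}\label{prop: fibers}
Let $E\to B$ be a linear Hopf-like bundle and let $n\in\Z$. Then there is a Hopf-like bundle $E'\to B$ with
\[
\phi(E')=\phi(E)+n\mu\qquad\text{and}\qquad E'=E\ \text{ in }\Theta_{15}.
\]
\end{prop}

\step{1} \emph{The construction.}
Take $L_\tau$ and $j\colon\cV\to E$ from Proposition~\ref{prop: complexes}. Triangulate $\R^6$ finely, in such a way that a subdivision of $C$ is a subcomplex, and let $R_L$ be the second derived neighbourhood of $L\in\cP$. Writing $R_\tau=R_{L_\tau}$, we may assume that
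\[
X=\bigcup_\tau\tau\times R_\tau
\]
lies in $\cV\cap(B\times\Int D^6)$. Choose a compact smooth codimension zero submanifold $N\subset B\times\Int D^6$ with $X\subset\Int N$ and $N\times[-\varepsilon,\varepsilon]\subset\cV$. After a homotopy of the framing of $E$, the embedding $j$ preserves the framings on $N\times[-\varepsilon,\varepsilon]$.

Apply Proposition~\ref{prop: compress} with $N_L\subset\Int R_L$. The order preserving map $\tau\mapsto L_\tau$ induces a simplicial map from the barycentric subdivision of $B$ to $|\cP|$ which sends $\tau$ into $|\cP_{\le L_\tau}|$. Composing it with $\Phi$ gives a continuous family $(f_b,h_b)\in\cG(D^6)$, $b\in B$. For $b\in\tau$ it is supported in $\Int R_\tau$. Since $|\cP|$ is contractible, the family is homotopic in $\cG(D^6)$ to a constant one representing $n\mu$. Put $F(b,x)=(b,f_b(x))$.

To make $F$ smooth, replace $f_b$ by $\sum_i\rho_i(b)f_{b_i}$ for a fine partition of unity $\rho_i$ and points $b_i$ in the supports. We arrange that this equals $f_{b_0}$ near $b_0$. The linear homotopy to the new family consists of diffeomorphisms and is supported in $\Int N$, and we carry the homotopies $h_b$ along. The derivative of the smoothed $F$ is block triangular with diagonal blocks $1$ and $Df_b$. So the $h_b$ make it a framed diffeomorphism of $N$.

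Let $E'=E_F$. As $j$ and $F$ are maps over $B$, there is a proper submersion $E'\to B$, which is a smooth fiber bundle. Its fiber over $b_0$ is obtained from that of $E$ by regluing along the disc $N_{L_{b_0}}$. As a framed manifold it is therefore the connected sum $\phi(E)+n\mu$. It remains to identify the total space.

\step{2} \emph{The variation of $F$ on $N$ vanishes.}
The variation is invariant under isotopies supported in $\Int N$, so we may work with $F$ before smoothing. This homeomorphism preserves each $\tau\times R_\tau$ and is the identity on
\[
K=\bigcup_\tau\tau\times(\R^6\setminus\Int R_\tau).
\]
By excision its variation factors as
\[
H_*(N,\partial N)\to H_*(N,N\cap K)\cong H_*(X,X\cap K)\xrightarrow{\ v\ }H_*(X)\to H_*(N),
\]
where $v$ is induced by $z\mapsto F_*z-z$. The cellular chain complex of $(X,X\cap K)$ is the direct sum of the graded groups
\[
A_\tau=\tau\otimes C_*(R_\tau,\partial R_\tau).
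\]
Its differential is $\partial=\partial'+\partial''$, where $\partial''$ preserves $A_\tau$ and $\partial'$ maps it to the summands of the proper faces of $\tau$. We regard products of ordered simplices as singular chains in the usual way. Then $v$ is a chain map to the singular complex $S_*(X)$, and it sends $A_\tau$ to $S_*(\tau\times R_\tau)$.

By induction on $\dim\tau$ we construct a chain homotopy $P$ with $\partial P+P\partial=v$ which also sends $A_\tau$ to $S_*(\tau\times R_\tau)$. Suppose it is defined for the proper faces of $\tau$. Then
\[
v-P\partial'\colon(A_\tau,\partial'')\to S_*(\tau\times R_\tau)
\]
is a chain map of free complexes. The oriented $6$-manifold $R_\tau$ has the homotopy type of a $2$-complex. So the homology of the target lies in degrees at most $2$, while by Lefschetz duality that of the source lies in degrees at least $4$. Such a chain map is null homotopic, and any null homotopy defines $P$ on $A_\tau$. Thus $v$ is zero on homology.

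\step{3} \emph{The total space.}
By Lemma~\ref{lem: reglue}, $E'$ is a homology sphere. It is simply connected because its fiber and base are. Hence $E'\to B$ is Hopf-like, with $\phi(E')=\phi(E)+n\mu$. The lemma also gives $E'\sim E\sqcup T$.

To determine $T$ we apply the lemma to a second manifold. View $N\times[-\varepsilon,\varepsilon]$ as a subset of $Q=B\times\Sph^7$ by means of a fixed framed embedding $D^6\times[-\varepsilon,\varepsilon]\subset\Sph^7$. Here $Q_F$ depends only on the homotopy class of the family $B\to\cG(D^6)$. So $Q_F$ is the product of $B$ with the framed sphere $n\mu$. Both $Q$ and $Q_F$ bound the product of $B$ with a framed $8$-manifold, and such a product has signature zero. It follows that
\[
T\sim Q\sqcup T\sim Q_F\sim\emptyset .
\]
Hence $E'\sim E$, and so $E'=E$ in $\Theta_{15}$. This proves Proposition~\ref{prop: fibers}. \qed

\section{All total spaces and bases occur}\label{sec: total}

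An element of $\pi_7\Diff_\partial(D^7)$ is represented by a fiberwise diffeomorphism of $D^7\times D^7$. This defines the Gromoll homomorphism
\[
\lambda\colon\pi_7\Diff_\partial(D^7)\to\pi_0\Diff_\partial(D^{14})=\Theta_{15}.
\]
We denote its image by $\Theta'$. Given a Hopf-like bundle $E$ and $\gamma\in\pi_7\Diff_\partial(D^7)$, we can reglue $E$ by $\gamma$ inside a product chart. We call this a \emph{modification}. It replaces $E$ by $E\#\lambda(\gamma)$ and keeps the fiber and the base. By the Alexander trick it also keeps the underlying topological bundle. In this section we prove:

\begin{prop}\label{prop: total}
Let $B$ be a homotopy $8$-sphere. Every coset of $\Theta'$ in $\Theta_{15}$ contains the total space of a linear Hopf-like bundle over $B$.
\end{prop}

\begin{lem}\label{lem: four}
The group $\Theta'$ contains $4\beta$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop: fibers} to the Hopf fibration $E_1$ with $n=\pm28$. By \eqref{eq: relation}, for the right choice of sign we get a bundle $\Sph^{15}\to\Sph^8$ with standard fiber and $\phi=\pm241\iota$. Since
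\[
\pi_7\Diff(\Sph^7)=\pi_7\SO(8)\oplus\pi_7\Diff_\partial(D^7),
\]
this bundle is a modification of a linear one. By Lemma~\ref{lem: top} and \eqref{eq: linear}, the linear bundle is $E_k$ up to orientation, where $2k-1=\pm241$. Thus $\Theta'$ contains $\frac{k(k-1)}2\beta=7260\,\beta$. The greatest common divisor of $7260$ and $8128$ is $4$.
\end{proof}

By Morlet's theorem, $\pi_i\Diff_\partial(D^7)\cong\pi_{i+8}(\Top(7)/\Or(7))$, and the Gromoll homomorphism to $\Theta_{i+8}$ corresponds to stabilization (\cite{BL}, \cite{CSS}; one may use $\mathsf{PL}$ or $\Top$ in these degrees). Therefore $\Theta'$ is the image of $\pi_{15}(\Top(7)/\Or(7))$ in $\pi_{15}(\Top/\Or)$. Moreover, by Cerf's theorem stabilization gives an isomorphism
\begin{equation}\label{eq: eight}
\pi_8(\Top(7)/\Or(7))\cong\pi_8(\Top/\Or)\cong\Z_2 .
\end{equation}
For the next lemma we use the method of Crowley, Schick and Steimle (\cite{CSS}).

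\begin{lem}\label{lem: toda}
The group $\Theta'$ is not contained in $bP_{16}$.
\end{lem}

\begin{proof}
Let $S=\Sph^8\cup_2e^9$. The non-zero element in \eqref{eq: eight} extends to a map $a\colon S\to\Top(7)/\Or(7)$. The element $\nu^2\in\pi_{14}\Sph^8\cong\Z_2$ has a coextension $c\colon\Sph^{15}\to S$. We show that $a\circ c$ has non-zero image in $\pi_{15}(\gG/\Or)$. This suffices, since the kernel of $\Theta_m\to\pi_m(\gG/\Or)$ is $bP_{m+1}$.

The map $S\to B\Or$ induced by $a$ is trivial on $\Sph^8$, because $\pi_8B\Or$ is torsion free. So it comes from an element of $\pi_9B\Or=\pi_8\Or$. It becomes null homotopic in $B\gG$. As $2\pi_8^s=0$ and the $J$-homomorphism is injective on $\pi_8\Or$, that element vanishes. Hence the map $S\to\gG/\Or$ induced by $a$ lifts to a map $\bar a\colon S\to\SG$.

Since $bP_9=0$, the restriction of $\bar a$ to $\Sph^8$ is congruent to $\epsilon\in\pi_8^s$ modulo the image of $J$. Multiplying $\bar a$ by a map $S\to\SO$, we can assume that it equals $\epsilon$. As a space, $\SG$ is a component of $\Omega^\infty\Sph^\infty$. Thus $\bar a\circ c\in\pi_{15}^s$ lies in the stable Toda bracket $\langle\epsilon,2,\nu^2\rangle$. Its indeterminacy is zero, because $\epsilon\sigma=0$ and $\pi_{12}^s=0$. By \cite{Toda}, Chapter X, the bracket contains $\bar\epsilon=\eta\kappa$, which generates a complement to the image of $J$ in $\pi_{15}^s\cong\Z_{480}\oplus\Z_2$. So its image in $\pi_{15}(\gG/\Or)$ is not zero.
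\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: total}]
By the two lemmas, $\Theta_{15}/\Theta'$ is generated by $\beta$ and has order dividing $4$. For $k=1,2,3,4$ the numbers $k(k-1)/2$ represent all residues modulo $4$. For $B=\Sph^8$ the claim now follows from \eqref{eq: linear}.

In general, choose an orientation preserving homeomorphism $q\colon B\to\Sph^8$, and let $E_k^B$ be the smooth sphere bundle of $q^*\xi_k$. The induced homeomorphism $E_k^B\to E_k$ defines a second smooth structure on $E_k$. The stable tangent bundles of the two structures are the pullbacks of $TB\oplus q^*\xi_k$ and of $T\Sph^8\oplus\xi_k$. So their difference is classified by
\[
E_k\to\Sph^8\to\Top/\Or,
\]
where the second map classifies $B$. By \eqref{eq: eight} this composition lifts to $\Top(7)/\Or(7)$. Hence $E_k^B$ and $E_k$ lie in the same coset of $\Theta'$.
\end{proof}

\section{Final remarks}\label{sec: final}

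We can now prove Theorem~\ref{thm: main}. Orient $\Sigma$, $M$ and $B$. By Proposition~\ref{prop: total} there is a linear Hopf-like bundle $E\to B$ with $M\in E+\Theta'$. Choose $n$ such that $n\mu$ maps to $\Sigma\in\Theta_7$. Proposition~\ref{prop: fibers} gives a bundle over $B$ with fiber $\Sigma$ and total space diffeomorphic to $E$. A modification turns the total space into $M$. Any smooth fiber bundle is a Riemannian submersion for suitable metrics. Replacing $n$ by $n+28l$, $l\in\Z$, produces infinitely many values of $\pm\phi$. By Lemma~\ref{lem: top} the pair $\pm\phi$ is a homeomorphism invariant of the foliation, so the proof is complete.

We turn to Theorem~\ref{thm: top}. By \cite{LW}, every $7$-dimensional Riemannian foliation of a homotopy $15$-sphere comes from a Hopf-like bundle. Suppose that two topological bundles with total space $\Sph^{15}$ have the same class $[\xi]$ up to sign. After a reflection of one base the classes agree, and we can orient the fibers so that both Euler numbers are $1$. By Lemma~\ref{lem: top} the bundles are then isomorphic. So $\pm\phi$ is a complete invariant. By \eqref{eq: linear} and Proposition~\ref{prop: fibers}, all pairs $\pm((2k-1)\iota+n\mu)$ are realized by smooth bundles. These are exactly the elements of $\Theta_7^{\fr}$ with odd bordism class. They already fill a coset of a subgroup of index two, so by Lemma~\ref{lem: top} there are no further topological bundles. This proves Theorem~\ref{thm: top}.

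\begin{rem}
The clutching map of a Hopf-like bundle with fiber $\Sigma$, followed by evaluation at a point, is a homotopy equivalence $\Sph^7\to\Sigma$. Hence the evaluation fibration $\Diff(\Sigma)\to\Sigma$ has a section for every homotopy $7$-sphere $\Sigma$. For the standard sphere such a section is given by multiplication of octonions.
\end{rem}

\begin{rem}
Theorem~\ref{thm: top} shows that the homeomorphism type of the foliation determines the smooth structure of its leaves. For the total space, our construction realizes each homeomorphism type on all spheres in some coset of $\Theta'$, a subgroup of index at most $4$. We have not determined which other spheres, if any, carry a foliation of a given homeomorphism type.
\end{rem}

\end{document}
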